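# Weighted Leavitt path algebras without the diamond lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat and Preusser found a basis for weighted Leavitt path algebras and used it to determine which of them are simple, graded simple, or domains. We give short, self-contained proofs of all these results over an arbitrary unital ring. The basis comes from extending two partially defined linear maps to mutually inverse ones, with no ordering of words and no overlaps to resolve. The simplicity theorem needs no normal form at all: we evaluate three paths on explicit modules.

## 1. Introduction

### Definitions

Let $R$ be a nonzero unital ring, not necessarily commutative. Let $E$ be a nonempty directed graph, with source and range maps $s,r$, in which every vertex emits finitely many edges. Each edge $e$ has an integer weight $w(e)\ge1$ and is called *weighted* if $w(e)\ge 2$. For each vertex $v$ that is not a sink, let $w(v)$ be the largest weight in $s^{-1}(v)$, and choose a *special* edge in $s^{-1}(v)$ of that weight.

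The *letters* are the symbols $e_i$ and $e_i^*$ for $1\le i\le w(e)$. The letter $e_i$ goes from $s(e)$ to $r(e)$, and $e_i^*$ goes the opposite way. A *path* is a vertex (of length $0$) or a word $x_1\cdots x_n$ of letters with $r(x_k)=s(x_{k+1})$. Its *reverse* is $x_n^*\cdots x_1^*$, where $x^{**}=x$. Vertices are identities for concatenation. A *directed path* in a graph has its usual meaning.

The weighted Leavitt path algebra $L=L_R(E,w)$ of Hazrat [H] is the $R$-ring generated by the vertices and letters, which commute with $R$, subject to

$$uv=\delta_{uv}u,\qquad s(x)x=x=x\,r(x)\tag{V}$$

for vertices $u,v$ and letters $x$, and, at each vertex $v$ that is not a sink,

$$\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}v\qquad(1\le i,j\le w(v)),\tag{I}$$

$$\sum_{i=1}^{w(v)}e_i^*f_i=\delta_{ef}\,r(e)\qquad(e,f\in s^{-1}(v)).\tag{II}$$

Here $e_i=e_i^*=0$ for $i>w(e)$. Let $X_v$ be the matrix with $e_i$ in row $i$ and column $e$, and let $Y_v$ be the matrix with $e_i^*$ in row $e$ and column $i$. Then (I) and (II) say that $X_v$ and $Y_v$ are mutually inverse.

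The ring $L$ is graded by the free abelian group on $\varepsilon_1,\varepsilon_2,\dots$, with $\deg e_i=\varepsilon_i=-\deg e_i^*$ and with $Rv$ in degree $0$. When all weights are $1$, it is the ordinary Leavitt path algebra $L_R(E)$ with its usual $\mathbb Z$-grading.

### The theorems

The *forbidden* words are $g_ig_j^*$ with $g$ special, and $e_1^*f_1$ with $s(e)=s(f)$. A path is *normal* if it has no forbidden subword.

**Theorem A (basis).** *The normal paths form an $R$-basis of $L$.*

Let $T$ be the set of vertices reachable from the source of a weighted edge by a directed path, possibly of length $0$. Call $(E,w)$ *reducible* if each vertex of $T$ emits at most one edge and receives at most one edge from $T$. This includes the unweighted case $T=\varnothing$.

Let $F$ be the unweighted graph with the same vertices as $E$ whose edges are the letters $e_1$ with $s(e)\notin T$ and the letters $e_i^*$ with $s(e)\in T$. Thus each edge $e$ starting in $T$ is replaced by $w(e)$ reversed edges.

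**Theorem B (simplicity).** *$L$ is simple if and only if $(E,w)$ is reducible and $L_R(F)$ is simple. $L$ is graded simple if and only if $(E,w)$ is reducible and $L_R(F)$ is $\mathbb Z$-graded simple.*

Condition (LV) says that all edges are weighted and that every vertex $v$ that is not a sink emits at least two edges of weight $w(v)$. For $a\in L$, let $\nu(a)$ be the greatest length of a normal path occurring in $a$, with $\nu(0)=-\infty$.

**Theorem C (domains).**

1. *If $R$ is a domain and (LV) holds, then $\nu(ab)=\nu(a)+\nu(b)$ for every vertex $v$ and all $a\in Lv$, $b\in vL$.*
2. *$L$ is a domain if and only if $R$ is a domain, $E$ has one vertex, and $E$ either satisfies (LV) (vacuously, if it has no edges) or is a single loop of weight $1$.*

### Previous work

These theorems are due to Hazrat and Preusser [HP, Theorems 16, 34, 35, 41 and Proposition 40], who prove the graded statement only when $R$ is a field. They extend results of Leavitt [L] and Cohn [C] on the algebras $L(m,n)$, and the basis of [AAJZ] for unweighted graphs.

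In [HP], Theorem A is proved with Bergman's diamond lemma [B2], adapted to noncommutative coefficients. This requires five families of rewriting rules, a partial order on words, and a table of overlap ambiguities. One ambiguity is resolved and the others are left to the reader. The survey [P2] follows the same method, as do the basis theorems for separated graphs [AG] and bi-separated graphs [MS].

The proof of Theorem B in [HP] uses Theorem A and then the diamond lemma a second time, with eight families of rules and a new order. Its graded part also uses the classification of ideals in Leavitt path algebras. Preusser [P1] later determined, over a field, exactly when $L$ is isomorphic to an unweighted Leavitt path algebra. I know of no earlier proofs of Theorems A–C that are simpler than those of [HP].

### What is new

- **The proof of Theorem A (§2).** We let $L$ act on the span of the normal paths. This strategy is van der Waerden's [W]; see also [B1]. Usually the work lies in verifying the relations. Here two direct sum decompositions make them hold by construction.
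- **The proof of Theorem B (§3).** It is independent of Theorem A and uses no normal form or classification of ideals. It also removes the assumption that $R$ is a field from the graded statement.

Several ingredients are borrowed. The modules in §3 are of branching-system type [GR], [HPS, §5], and the factorisation of a letter into a row part and a column part appears in [A, §3]. The last two test paths are variants of paths in [HP]. Lemma 2 is from [HP], and Lemma 3 is a version of the graded uniqueness theorem [T]. Section 4 keeps the leading-term idea of [L], [C] and [HP], but replaces the case analysis of [HP] by one coefficient identity.

The citations are for credit only. Everything used is proved below.

## 2. The basis

A *term* of a relation (I) or (II) is a two-letter word on its left side. Each such relation has exactly one forbidden term, every forbidden word is a term, and no word is a term of two relations.

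Fix a vertex $v$ with special edge $g$. Consider two kinds of pairs:

- $[e,p]$, where $s(e)=v$ and $p$ is a normal path starting at $r(e)$. Call it *blocked* if $e=g$ and $p$ begins with some $g_j^*$.
- $[i,q]$, where $1\le i\le w(v)$ and $q$ is a normal path starting at $v$. Call it *blocked* if $i=1$ and $q$ begins with some $f_1$.

Call all other pairs *free*. By the definition of a normal path, for $i\le w(e)$,

$$e_ip\text{ is normal}\iff[e,p]\text{ is free},\qquad e_i^*q\text{ is normal}\iff[i,q]\text{ is free}.\tag{1}$$

The first condition does not involve $i$, and the second does not involve $e$.

### Spanning

Let $xy$ and $x'y'$ be terms of the same relation. By (1), if $yq$ is normal then so is $y'q$. Reversal preserves normality, so if $px$ is normal then so is $px'$. Hence, when $px$ and $yq$ are normal and $xy$ is forbidden, the relation gives

$$px\cdot yq=\delta\,pq-\sum_{x'y'\ne xy}px'y'q,\qquad\delta\in\{0,1\},\tag{2}$$

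where the sum runs over the other terms of the relation and every $px'y'q$ is normal.

Taking $p$ to be a vertex, we see that a letter times a normal path is a combination of normal paths at most one letter longer. By induction, every path of length $n$ is a combination of normal paths of length at most $n$. The paths span $L$ by (V), so the normal paths do too.

### Independence

Let $M_u$ be the free left $R$-module on the normal paths starting at $u$, regarded as formal words. We make $M=\bigoplus_uM_u$ an $L$-module. For $v$ and $g$ as above, put

$$A=\bigoplus_{e\in s^{-1}(v)}M_{r(e)},\qquad B=\bigoplus_{i=1}^{w(v)}M_v.$$

The pairs $[e,p]$ form a basis of $A$, and the pairs $[i,q]$ form a basis of $B$. Let $A_0$ and $B_0$ be the spans of the free pairs. By (1), we can define linear maps $X\colon A_0\to B$ and $Y\colon B_0\to A$ by concatenation:

$$X[e,p]=\sum_{i\le w(e)}[i,e_ip],\qquad Y[i,q]=\sum_{e\in s^{-1}(v),\ w(e)\ge i}[e,e_i^*q].\tag{3}$$

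Modulo $B_0$ we have $X[e,p]\equiv[1,e_1p]$. By (1), the map $[e,p]\mapsto[1,e_1p]$ is a bijection from the free pairs of $A$ to the blocked pairs of $B$. So $X$ induces an isomorphism $A_0\to B/B_0$.

Likewise $Y[i,q]\equiv[g,g_i^*q]$ modulo $A_0$, and $[i,q]\mapsto[g,g_i^*q]$ is a bijection from the free pairs of $B$ to the blocked pairs of $A$. Therefore $X$ and $Y$ are injective, and

$$A=A_0\oplus YB_0,\qquad B=XA_0\oplus B_0.$$

It follows that $X$ and $Y$ extend to mutually inverse isomorphisms between $A$ and $B$, namely

$$a+Yb\ \longleftrightarrow\ Xa+b\qquad(a\in A_0,\ b\in B_0).$$

Do this at every vertex $v$ that is not a sink. Let each vertex $u$ act as the projection onto $M_u$. Let $e_i$ act as the $(i,e)$ entry $M_{r(e)}\to M_v$ of $X$, and let $e_i^*$ act as the $(e,i)$ entry $M_v\to M_{r(e)}$ of $Y$. Both act as zero on the other summands. Then (V) holds.

If $i>w(e)$, then $e\ne g$ and $i\ne1$. So all pairs $[e,p]$ and $[i,q]$ are free, and (3) shows that the corresponding entries of $X$ and $Y$ vanish, as required. Thus $XY=1$ and $YX=1$ are exactly (I) and (II), and $M$ is an $L$-module.

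By (1) and (3), a letter $x$ sends a normal path $p$ to $xp$ whenever $xp$ is normal. Hence a combination $\sum\lambda_pp$ of normal paths sends the basis element $u\in M_u$ to $\sum_{r(p)=u}\lambda_pp\in M$. If the combination is zero in $L$, then every $\lambda_p$ is zero. This proves Theorem A. ∎

## 3. Simplicity

This section does not use §2.

### Test modules

Let $V$ be the free left $R$-module on $\mathbb N=\{0,1,2,\dots\}$. For each $n\ge1$, partition $\mathbb N$ into $n$ infinite sets, the first of which is the set of even numbers when $n\ge2$. Let $t_{n,k}\colon V\to V$ be induced by the increasing bijection from $\mathbb N$ onto the $k$th set. Let $t_{n,k}^*$ be its inverse on that set and zero on the other sets. Then

$$t_{1,1}=1,\qquad t_{n,k}^*t_{n,l}=\delta_{kl},\qquad\sum_kt_{n,k}t_{n,k}^*=1.$$

Let $\sigma\colon V\to V$ interchange $2j$ and $2j+1$ for every $j$. For $m,n\ge2$ we have

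$$t_{m,1}^*\,t_{n,2}=0,\qquad t_{m,1}^*\,\sigma\,t_{n,2}\ne0.\tag{4}$$

Order the columns of each $X_v$. Let $S$ be a set of unstarred letters that meets every row and every column of every $X_v$. Suppose that $x\in S$ is the $k$th of the $m$ members of $S$ in its row, and the $l$th of the $n$ members of $S$ in its column. Assign

$$x\mapsto t_{m,k}t_{n,l}^*,\qquad x^*\mapsto t_{n,l}t_{m,k}^*.$$

These operators are nonzero. Assign zero to the remaining letters. Take one copy $V_u$ of $V$ for each vertex $u$, and put $P(S)=\bigoplus_uV_u$. Let vertices act as projections. Let each letter $x$ act by its operator from $V_{r(x)}$ to $V_{s(x)}$, and as zero on the other summands.

If $x\ne y$ lie in the same column, then $xy^*$ acts as zero. For $x\in S$ as above, $xx^*$ acts as $t_{m,k}t_{m,k}^*$, and these operators sum to $1$ along a row. This is (I). Interchanging rows and columns gives (II). So $P(S)$ is an $L$-module.

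Write $P$ for this module when $S$ consists of all unstarred letters. For an edge $e$, let $P^e$ be obtained from $P$ by multiplying the operators of all $e_i$ on the right by $\sigma$, and those of all $e_i^*$ on the left by $\sigma$. At $v=s(e)$ this replaces $X_v,Y_v$ by $X_vD,DY_v$, where $D$ is diagonal and $D^2=1$. So $P^e$ is also an $L$-module.

**Proposition 1.** *If $L$ is graded simple, then $(E,w)$ is reducible.*

*Proof.* A path that annihilates one of these modules generates a graded ideal containing no vertex, so it is zero in $L$. Hence

$$\text{a path that annihilates one test module annihilates all of them.}\tag{5}$$

*Step 1: a weighted edge is the only edge emitted by its source.* Otherwise some $X_v$ has at least two rows and two columns. Its first row and the column of its special edge $g$ have no zero entries. So the set $S$ of all unstarred letters except $g_1$ still meets every row and column. Then $g_1$ annihilates $P(S)$ but not $P$, contradicting (5).

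There are now three kinds of edge $e$, which act on $P$ as follows.

- If $e$ is weighted, then $e_i$ acts as $t_{w(e),i}^*$ and $e_i^*$ acts as $t_{w(e),i}$.
- If $e$ is the $k$th of $n\ge2$ edges emitted by its source, call it *branching*. It has weight $1$, and $e_1$ acts as $t_{n,k}$.
- Otherwise call $e$ *plain*. Both $e_1$ and $e_1^*$ act as $1$. We identify $e$ with $e_1$.

By Step 1 and the definition of $T$, every edge starting in $T$ is the last edge of a directed path whose first edge is weighted.

*Step 2: no branching edge starts in $T$.* Otherwise take a shortest directed path $hpf$ with $h$ weighted and $f$ branching. By minimality, $p$ consists of plain edges (possibly none). We may take $f$ to be the second of the $n$ edges at its source. The path $h_1pf_1$ acts as $t_{w(h),1}^*t_{n,2}$ on $P$ and as $t_{w(h),1}^*\sigma t_{n,2}$ on $P^h$. By (4), this contradicts (5).

*Step 3: distinct edges $e,f$ starting in $T$ have distinct ranges.* Suppose $r(e)=r(f)$. Take shortest directed paths $hp$ and $kq$ that begin with weighted edges $h,k$ and whose last edges are $e$ and $f$, respectively. By minimality and Step 2, $p$ and $q$ consist of plain edges (possibly none).

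We may assume that $hp$ is at least as long as $kq$. Then $e$ occurs only at the end of $hp$ and nowhere in $kq$, since any other occurrence would give a shorter choice of $hp$. So the path $h_1pq^*k_2^*$ acts as $t_{w(h),1}^*t_{w(k),2}$ on $P$ and as $t_{w(h),1}^*\sigma t_{w(k),2}$ on $P^e$. By (4), this contradicts (5).

Steps 2 and 3 say that $(E,w)$ is reducible. ∎

### Reducible graphs

**Lemma 2.** *If $(E,w)$ is reducible, then $L$ and $L_R(F)$ have the same presentation.*

*Proof.* The generators and the relations (V) are the same. Edges of $E$ that start in $T$ also end in $T$. So a vertex outside $T$ emits the same edges in $E$ and in $F$, and contributes the same relations.

Now let $s(e)\in T$. By reducibility, $s(e)$ emits only $e$ in $E$, and $r(e)$ emits only $e_1^*,\dots,e_{w(e)}^*$ in $F$. The relations of $E$ at $s(e)$ and those of $F$ at $r(e)$ both read

$$e_ie_j^*=\delta_{ij}s(e),\qquad\sum_ie_i^*e_i=r(e).$$

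This accounts for all the relations of both algebras. ∎

A simple graded ring is graded simple, so Proposition 1 and Lemma 2 prove the first assertion of Theorem B. For the second, we must compare the two gradings on $L=L_R(F)$.

**Lemma 3.** *Let $(E,w)$ be reducible. In either grading, every nonzero graded ideal contains $\lambda u$ for some vertex $u$ and some nonzero $\lambda\in R$.*

*Proof.* All directed paths in this proof are in $F$. An edge of $F$ of the form $e_i^*$ can only be followed by another of that form. So a nontrivial closed directed path consists entirely of starred letters or entirely of unstarred letters. Its degree is therefore nonzero in both gradings.

Let $a\ne0$ be a homogeneous element of the ideal. By (V) and (II) for $F$, it is a combination of elements $pq^*$ with $p,q$ directed paths. Let $N$ bound the lengths of these $q$, and choose a vertex $v$ with $av\ne0$.

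Iterating (I) for $F$ gives $v=\sum zz^*$, where $z$ runs over the directed paths from $v$ that have length $N$, or are shorter and end in a sink. Choose such a $z$ with $az\ne0$, and put $u=r(z)$. Each $q^*z$ is zero or a directed path. Since $az$ is homogeneous, we can write

$$az=\sum_k\lambda_kp_k,\qquad\lambda_1\ne0,$$

with distinct directed paths $p_k$ of the same degree, all ending at $u$.

No $p_k$ is an initial segment of another, because the remainder would be a nontrivial closed directed path of degree $0$. Hence $p_1^*p_k=0$ for $k\ne1$, and $p_1^*az=\lambda_1u$. ∎

The elements $\lambda u$ with $\lambda\ne0$ are homogeneous in both gradings, and they are nonzero because they act nontrivially on $P$. By Lemma 3, graded simplicity in either grading is equivalent to the statement that each of these elements generates $L$ as an ideal. That statement does not involve the grading. With Proposition 1 and Lemma 2, this completes the proof of Theorem B. ∎

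## 4. Domains

**Proof of Theorem C(1).** Condition (LV) says exactly that every relation (I) or (II) has at least two terms.

The claim is clear if $a$ or $b$ lies in $Rv$. So let $m=\nu(a)\ge1$ and $n=\nu(b)\ge1$. The spanning argument in §2 gives $\nu(ab)\le m+n$. Suppose that the inequality is strict.

Delete the last letter from a normal path of length $m$ occurring in $a$, and call the result $p$. Delete the first letter from a normal path of length $n$ occurring in $b$, and call the result $q$. For letters $x,y$, let $a_x$ be the coefficient of $px$ in $a$, and let $b_y$ be the coefficient of $yq$ in $b$. These are zero if the word is not a normal path.

Only products of a path of length $m$ and a path of length $n$ can contribute to length $m+n$. By (2), the coefficient in $ab$ of a normal path $pxyq$ is therefore

$$\begin{cases}a_xb_y-a_{x_0}b_{y_0}&\text{if $xy$ is a term of a relation whose forbidden term is $x_0y_0$,}\\ a_xb_y&\text{if $xy$ is not a term.}\end{cases}$$

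By assumption, all these coefficients vanish. Whenever $a_x\ne0$ and $b_y\ne0$, the word $pxyq$ is a path, because $r(x)=v=s(y)$. Since $R$ is a domain, the second line forces $xy$ to be a term.

Choose such $x,y$. As in §2, $px'y'q$ is normal for every non-forbidden term $x'y'$ of the same relation. By the first line, $a_{x'}b_{y'}$ takes the same value on all terms of that relation, and this value is $a_xb_y\ne0$.

By (LV) the relation has a term $x'y'\ne xy$. Then $b_{y'}\ne0$, so $xy'$ is also a term. But $xy'$ has the form $e_if_j^*$ with $e\ne f$, or $e_i^*f_j$ with $i\ne j$. Neither is a term, a contradiction. ∎

**Proof of Theorem C(2).** Suppose that $R$ is a domain and $E$ has one vertex. Under (LV), $L$ is a domain by part 1. For a single loop of weight $1$, $L=R[t,t^{-1}]$ is a domain.

Conversely, let $L$ be a domain. By Theorem A, vertices and letters are nonzero, and $R\cong Rv$. So $R$ is a domain, and (V) shows that there is only one vertex.

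If an edge $e$ has weight $1$, then (II) gives $e_1^*f_1=0$ for every other edge $f$, so $e$ is the only edge. Otherwise all edges are weighted. If the special edge $g$ were the only one of maximal weight $n$, then (I) would give $g_ng_1^*=0$, which is impossible. Hence (LV) holds. ∎

## References

[A] P. Ara, *Leavitt path algebras of weighted and separated graphs*, arXiv:2205.05384.

[AAJZ] A. Alahmadi, H. Alsulami, S. K. Jain, E. Zelmanov, *Leavitt path algebras of finite Gelfand–Kirillov dimension*, J. Algebra Appl. 11 (2012), 1250225.

[AG] P. Ara, K. R. Goodearl, *Leavitt path algebras of separated graphs*, arXiv:1004.4979.

[B1] G. M. Bergman, *Modules over coproducts of rings*, Trans. Amer. Math. Soc. 200 (1974), 1–32.

[B2] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[C] P. M. Cohn, *Some remarks on the invariant basis property*, Topology 5 (1966), 215–228.

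[GR] D. Gonçalves, D. Royer, *On the representations of Leavitt path algebras*, arXiv:1006.2797.

[H] R. Hazrat, *The graded structure of Leavitt path algebras*, Israel J. Math. 195 (2013), 833–895.

[HP] R. Hazrat, R. Preusser, *Applications of normal forms for weighted Leavitt path algebras: simple rings and domains*, Algebr. Represent. Theory 20 (2017), 1061–1083; arXiv:1607.05499.

[HPS] R. Hazrat, R. Preusser, A. Shchegolev, *Irreducible representations of Leavitt algebras*, arXiv:2103.11700.

[L] W. G. Leavitt, *Modules over rings of words*, Proc. Amer. Math. Soc. 7 (1956), 188–193; *The module type of a ring*, Trans. Amer. Math. Soc. 103 (1962), 113–130.

[MS] R. Mohan, B. N. Suhas, *Cohn–Leavitt path algebras of bi-separated graphs*, arXiv:1907.00159.

[P1] R. Preusser, *Weighted Leavitt path algebras that are isomorphic to unweighted Leavitt path algebras*, arXiv:1907.02817.

[P2] R. Preusser, *Weighted Leavitt path algebras – an overview*, arXiv:2109.00434.

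[T] M. Tomforde, *Leavitt path algebras with coefficients in a commutative ring*, arXiv:0905.0478.

[W] B. L. van der Waerden, *Free products of groups*, Amer. J. Math. 70 (1948), 527–528.
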